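\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}[2]{\Delta^{#1}_{#2}}
\newcommand{\GN}{\mathcal N}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Groups with at most four prime factors]{A short enumeration of the groups whose orders have at most four prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich, Eick, and Pan gave closed formulas for the numbers of groups of order $p^2q$, $p^3q$, $p^2q^2$, and $p^2qr$. We give a simpler proof of these formulas. With explicit exceptions, each such group splits over an abelian nilpotent residual, and the action is described by at most three linear characters. The formulas follow by counting orbits of characters. Only textbook results are used, and no order needs a separate computation.
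\end{abstract}

\maketitle

\section{Introduction}

\noindent Finding the number $\GN(n)$ of isomorphism types of groups of order $n$ is one of the oldest problems about finite groups; see \cite{BNV} for background. H\"older \cite{H93,H95} solved it for square-free $n$ and for $n$ dividing the fourth power of a prime. Among the products of at most four primes, this leaves the orders
\[p^2q,\qquad p^3q,\qquad p^2q^2,\qquad p^2qr.\]
Their study goes back to H\"older \cite{H93}, Western \cite{We}, Le Vavasseur \cite{LV}, and Glenn \cite{Gl}; see also Laue \cite{La}. Closed formulas for all four were obtained by Eick \cite{Ei} and by Dietrich-Eick-Pan \cite{DEP}. Recently, Dietrich-Jefferies \cite{DJ} found a formula for all cube-free orders. It is more general and more technical, and it does not cover $p^3q$.

The proofs in \cite{DEP,Ei} sort the groups by their normal Sylow subgroups and Fitting subgroups. They use conjugacy classes of subgroups of $\GL_2(p)$ and $\GL_3(p)$, normalisers, and double cosets. A group need not split over its Fitting subgroup, so they also use cohomology and a theorem on non-split extensions from \cite{DE}. The orders $24$, $36$, and $56$ are left to direct computation. The proof in \cite{DJ} uses the socle of the Frattini quotient, the structure theory of \cite{DE}, and a classification of subgroups of $\GL_2(p)$.

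The aim of this paper is to prove the full enumeration theorem \cite[Theorem 2.1]{DEP} without these tools. We sort the groups by their \emph{nilpotent residual} $N$, the last term of the lower central series. With explicit exceptions, $N$ is abelian and has a complement $A$, so no extension problem arises. We then record the characters through which $A$ acts on $N$, instead of the image of $A$ in $\Aut(N)$. This removes conjugacy in $\Aut(N)$, and what is left is an orbit count in the character group of $A$. The same few counts serve for all four order types, and they are valid for the prime $2$.

The ingredients are classical. Splitting over an abelian nilpotent residual is due to Gasch\"utz \cite{Ga} and Schenkman \cite{Sc}; for groups with abelian Sylow subgroups see Taunt \cite{T49}. We include a proof of the case we need. Classifying split extensions by their actions up to automorphisms goes back to Taunt \cite{T55}. Ideas shared with \cite{DEP} are pointed out where they occur.

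Section \ref{secmain} states the results and Section \ref{seccount} proves them. Section \ref{secconst} explains how to read off the groups from the proof.

\section{Main results}\label{secmain}

\noindent All groups are finite. The letters $p,q,r$ stand for distinct primes, and $s,t$ for arbitrary primes. We write $C_m$ and $D_m$ for the cyclic and the dihedral group of order $m$, and $A_s$ for the Sylow $s$-subgroup of a nilpotent group $A$. As in \cite{DEP}, we put $\D{v}{u}=1$ if $v$ divides $u$, and $\D{v}{u}=0$ if not.

\subsection{Enumeration}
The following is \cite[Theorem 2.1]{DEP}; its proof is completed in Sections \ref{pfa}--\ref{pfd}.

\begin{theorem}\label{main}
The numbers $\GN(n)$ are as follows.
\begin{enumerate}
\item[a)] {\bf Order $p^2q$.} If $q=2$, then $\GN(p^2q)=5$. If $q>2$, then
\[\GN(p^2q)=2+\tfrac{q+5}{2}\D{q}{p-1}+\D{q}{p+1}+2\D{p}{q-1}+\D{p^2}{q-1}.\]

\item[b)] {\bf Order $p^3q$.} We have $\GN(24)=15$ and $\GN(56)=13$. If $q=2$, then $\GN(p^3q)=15$. If $p=2$ and $q\notin\{3,7\}$, then $\GN(p^3q)=12+2\D{4}{q-1}+\D{8}{q-1}$. If $p$ and $q$ are odd, then
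\begin{align*}
\GN(p^3q)={}&5+\bigl(\tfrac{q^2+13q+36}{6}+\tfrac23\D{3}{q-1}\bigr)\D{q}{p-1}+\D{q}{p+1}+\D{q}{(p+1)(p^2+p+1)}(1-\D{q}{p-1})\\
&+(p+5)\D{p}{q-1}+2\D{p^2}{q-1}+\D{p^3}{q-1}.
\end{align*}

\item[c)] {\bf Order $p^2q^2$ with $p>q$.} We have $\GN(36)=14$. If $q=2$ and $p\ne3$, then $\GN(p^2q^2)=12+4\D{4}{p-1}$. If $q>2$, then
\[\GN(p^2q^2)=4+\tfrac{q^2+q+4}{2}\D{q^2}{p-1}+(q+6)\D{q}{p-1}+2\D{q}{p+1}+\D{q^2}{p+1}.\]

\item[d)] {\bf Order $p^2qr$ with $q<r$.} We have $\GN(60)=13$. If $q=2$, then
\[\GN(p^2qr)=10+(2r+7)\D{r}{p-1}+3\D{r}{p+1}+6\D{p}{r-1}+2\D{p^2}{r-1}.\]
If $q>2$ and $p^2qr\neq60$, then $\GN(p^2qr)$ equals
\begin{align*}
&2+\tfrac{q+5}{2}\D{q}{p-1}+\tfrac{r+5}{2}\D{r}{p-1}+\D{q}{p+1}+\D{r}{p+1}+\tfrac{qr+q+r+5}{2}\D{qr}{p-1}+\D{qr}{p^2-1}\\
&+2\D{p}{q-1}+\D{p^2}{q-1}+2\bigl(\D{p}{r-1}+\D{q}{r-1}+\D{pq}{r-1}\bigr)+\D{p^2}{r-1}+\D{p^2q}{r-1}\\
&+(2p-1)\D{p}{q-1}\D{p}{r-1}+(p-1)\bigl(\D{p^2}{q-1}\D{p}{r-1}+\D{p}{q-1}\D{p^2}{r-1}\bigr)+(p^2-p)\D{p^2}{q-1}\D{p^2}{r-1}\\
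&+\D{q}{p-1}\bigl(\D{p}{r-1}+(q-1)\D{pq}{r-1}\bigr)+\tfrac{q-1}{2}\D{q}{r-1}\bigl((q+4)\D{q}{p-1}+\D{q}{p+1}\bigr).
\end{align*}
\end{enumerate}
\end{theorem}

In the last formula we have collected like terms. In \cite{DEP} the coefficients of $\D{q}{p-1}$, of $\D{qr}{p-1}$, and of $\D{p}{q-1}\D{p}{r-1}$ appear as $\frac{q-1}{2}+3$, as $\frac{q-1}{2}+\frac{qr+1}{2}+\frac{r+5}{2}$, and as $2(p-1)+1$.

\subsection{Structure}
The enumeration rests on a description of the groups in terms of modules.

\begin{definition}
Let $A$ be a nilpotent group acting on an abelian group $N$. The $A$-module $N$ is \emph{admissible} if $C_N(A)=1$ and $A_s$ acts trivially on $N_s$ for every prime $s$. Two pairs $(A,N)$ and $(B,M)$ are \emph{isomorphic} if there are isomorphisms $A\to B$ and $N\to M$ that carry one action to the other.
\end{definition}

\begin{theorem}\label{struct}
A group whose order is a product of at most four primes has exactly one of the following types.
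\begin{enumerate}
\item[(I)] $A\ltimes N$, where $A$ is nilpotent and $N$ is an admissible $A$-module, possibly $N=1$.
\item[(II)] $C_q\ltimes P$ with non-trivial action, where $P$ is non-abelian of order $p^3$.
\item[(III)] $D_{2t}\ltimes C_p^2$ with faithful action, where $t\neq p$ is an odd prime.
\item[(IV)] $\Alt_5$.
\end{enumerate}
Two groups of type {\rm I} are isomorphic if and only if their pairs $(A,N)$ are. For given $p$ and $t$, the number of groups of type {\rm III} is $\D{t}{p^2-1}$.
\end{theorem}

\section{Counting results}\label{seccount}

\noindent We use the theorems of Sylow and Maschke, the list of the five groups of order $p^3$, the uniqueness of the simple group of order $60$, and the following textbook facts; see for example \cite{Ro}.
\begin{enumerate}
\item[(F1)] Groups of order $p^aq^b$ are solvable.
\item[(F2)] A Sylow subgroup $P$ of $G$ with $N_G(P)=C_G(P)$ has a normal complement.
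\item[(F3)] The Fitting subgroup of a solvable group contains its own centraliser.
\item[(F4)] A group $A$ is nilpotent if its Frattini quotient $A/\Phi(A)$ is.
\item[(F5)] If $B$ acts on an abelian group $N$ of coprime order, then $N=[N,B]\times C_N(B)$.
\end{enumerate}
Suppose that $A$ is nilpotent and each $A_s$ acts trivially on $N_s$. Applying (F5) to $A/A_s$ and $N_s$ shows that the conditions $C_N(A)=1$ and $[N,A]=N$ are then equivalent.

\subsection{Reduction to split extensions}
The first lemma accounts for type III.

\begin{lemma}\label{dihedral}
Let $s<t$ be primes with $t\neq p$. Then $\GL_2(p)$ has a non-abelian subgroup of order $st$ if and only if $s=2$ and $t\mid p^2-1$. This subgroup is unique up to conjugacy, and its elements of order $t$ fix no non-zero vector.
\end{lemma}

\begin{proof}
Let $\langle x,y\rangle$ be such a subgroup, with $x$ of order $t$ and $y$ of order $s$. Its derived subgroup is $\langle x\rangle$, so $\det x=1$. Hence $x$ has eigenvalues $\lambda\ne\lambda^{-1}$ of order $t$ in $\overline{\F}_p$. Replacing $x$ by a power, we may prescribe $\lambda$. The conjugate $x^y\ne x$ is a power of $x$ with the same eigenvalues, so $x^y=x^{-1}$. Thus $y$ swaps the two eigenlines of $x$, and $s=2$.

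Since $y^2=1$ and $y\neq-1$, some vector $v\ne0$ is fixed by $y$. It is not an eigenvector of $x$. In the basis $v,xv$ we have
\[x=\begin{pmatrix}0&-1\\1&\tau\end{pmatrix},\qquad y=\begin{pmatrix}1&\tau\\0&-1\end{pmatrix},\qquad \tau=\lambda+\lambda^{-1},\]
which proves uniqueness. Conversely, these matrices generate a group $D_{2t}$. Finally, $\tau\in\F_p$ if and only if $\lambda^p=\lambda^{\pm1}$, that is, $t\mid p^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
Let $G$ be the group, $F$ its Fitting subgroup, and $N=[N,G]$ its nilpotent residual. Nilpotent groups have type I, so assume that $G$ is not nilpotent. If $F$ is non-abelian, then $|F|=p^3$ and $|G|=p^3q$, and $G$ has type II. From now on let $F$ be abelian.

\smallskip
\noindent\emph{{\bf Case 1:} $G/F$ is nilpotent.} Then $N\leq F$ is abelian. Choose $A\leq G$ minimal with $AN=G$, and note that $N=[N,A]$. Every maximal subgroup $M$ of $A$ contains $A\cap N$, since otherwise $MN=G$. As $A/(A\cap N)\cong G/N$, the group $A$ is nilpotent by (F4).

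Suppose that some $A_s$ acts non-trivially on $N_s$. Then the $s$-group $S=A_sN_s$ is non-abelian, so it is a Sylow subgroup of order $s^3$ and prime index. Since $[N_s,A_s]<N_s=[N_s,A]$, we have $A_s\neq A$, and so $SN=A_sN\ne G$. This forces $N\leq S$. As $G/N$ is nilpotent, $S$ is normal in $G$, which is impossible because $F$ is abelian.

Hence $N$ is admissible. The normal subgroup $A\cap N$ of the nilpotent group $A$ meets $Z(A)$ inside $C_N(A)=1$, so it is trivial. Thus $G$ has type I.

\smallskip
\noindent\emph{{\bf Case 2:} $G$ is solvable and $G/F$ is not nilpotent.} By (F3), the non-abelian group $G/F$ embeds in $\Aut(F)$, so $F$ is not cyclic. Therefore $F\cong C_p^2$ and $|G/F|=st$ with $s<t$. If $T$ is a Sylow $t$-subgroup of $G$, then $FT$ is normal in $G$ and larger than $F$, so $t\ne p$. Lemma \ref{dihedral} gives $G/F\cong D_{2t}$ and $N_F(T)=C_F(T)=1$. By the Frattini argument $N_G(T)$ is a complement to $F$, and $G$ has type III. The lemma also gives the number of groups of this type.

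\smallskip
\noindent\emph{{\bf Case 3:} $G$ is not solvable.} Let $S$ be a non-abelian composition factor, $p$ the least prime dividing $|S|$, and $P$ a Sylow $p$-subgroup of $S$. By (F1), at least three distinct primes divide $|S|$, so $|P|\leq p^2$. By (F2), some prime greater than $p$ divides $|N_S(P)/C_S(P)|$, and hence $|\Aut(P)|$. The latter is one of $p-1$, $p(p-1)$, and $p(p-1)^2(p+1)$. So $P\cong C_2^2$, the prime is $3$, and $G\cong S$ has order $12r$ with $r\geq5$. The number of Sylow $r$-subgroups divides $12$, exceeds $r$, and is not $12$ by (F2). Thus it is $6$, so $r=5$ and $G\cong\Alt_5$.

\smallskip
In any group $G=A\ltimes N$ of type I we have $[N,A]=N$, so $N$ is the nilpotent residual. Hence $G$ determines the pair $(G/N,N)\cong(A,N)$, and the converse is clear.

It remains to separate the types. Only type IV is non-solvable. The quotient $G/F$ is nilpotent in types I and II, and is $D_{2t}$ in type III. A group of both types I and II would have $1\neq N\leq P$, and then $P=A_p\times N$ would be abelian.
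\end{proof}

\subsection{Counting modules}
For a nilpotent group $A$, let $f(A,d)$ be the number of isomorphism types of pairs $(A,N)$ with $N$ admissible of order $d$. This is the number of $\Aut(A)$-orbits on the isomorphism classes of such modules. A module is admissible if and only if its Sylow subgroups are, so we describe the modules one prime at a time.

Let $\hat A=\mathrm{Hom}(A,\mathbb C^*)$ be the group of linear characters, and put
\[X_m=\{\chi\in\hat A:\chi\ne1,\ \chi^{m-1}=1\}.\]
For each prime $s$ we fix an identification of $\overline{\F}_s^{\,*}$ with the group of complex roots of unity of order prime to $s$. Then $X_s$ is the set of non-trivial homomorphisms $A\to\F_s^*$.

\begin{lemma}\label{chars}
The isomorphism classes of admissible $A$-modules with underlying group $N$ correspond, compatibly with $\Aut(A)$, to
\begin{enumerate}
\item[a)] the elements of $X_s$, if $N\ne1$ is a cyclic $s$-group;
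\item[b)] the multisets of $i$ non-trivial characters that are invariant under $\chi\mapsto\chi^s$, if $N\cong C_s^i$ and $A$ is abelian;
\item[c)] the elements of $X_s\times X_s$, if $N\cong C_{s^2}\times C_s$ and $A$ has prime order.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The automorphisms of $N$ of order prime to $s$ form a group. Restriction to the subgroup of order $s$ maps this group isomorphically onto $\F_s^*$.

b) By Maschke's theorem for $A/A_s$, the module is a direct sum of irreducible modules $W$. The image of $\F_sA$ in $\mathrm{End}(W)$ is a finite field, over which $W$ has dimension one. So $W$ is the field generated by the values of a homomorphism $\chi\colon A\to\overline{\F}_s^{\,*}$, with $A$ acting by multiplication. Every $\chi$ occurs, and $W$ corresponds to the set $\{\chi,\chi^s,\chi^{s^2},\ldots\}$ of Galois conjugates, which has $\dim W$ elements. The condition $C_N(A)=1$ excludes exactly $\chi=1$.

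c) If $N$ is admissible, then $A$ acts non-trivially on the group $N^s\cong C_s$ of $s$-th powers. So both sides are empty unless $|A|$ divides $s-1$. In that case the polynomial $z^{|A|}-1$ splits over $\Z/s^2\Z$ into linear factors that are distinct modulo $s$. Hence $N$ is a direct product of subgroups on which $A$ acts by scalars, and therefore of two cyclic modules of orders $s^2$ and $s$. Their characters are determined by $N$: the first occurs on $N^s$, and both occur on $N/N^s$.
\end{proof}

If $A$ is abelian, then $\hat A\cong A$ and $\Aut(A)$ induces every automorphism of $\hat A$. We begin with cyclic $A$. Let $\phi$ be Euler's function, and let $h(k)$ be the number of sets $\{i,i^{-1}\}$ with $i$ a unit modulo $k$. Then $2h(k)-\phi(k)$ is the number of solutions of $i^2\equiv1\bmod k$, which gives
\[h(2)=1,\qquad h(q^2)=\tfrac{q^2-q+2}{2},\qquad h(r)=h(2r)=\tfrac{r+1}{2},\qquad h(qr)=\tfrac{qr-q-r+5}{2}.\]
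Here the second formula holds for all $q$, and the last two for odd $q$ and $r$. Parts b) and d) of the next result play the role of \cite[Proposition 3.2]{DEP}, where pairing $i$ with $i^{-1}$ and the Cauchy-Frobenius Lemma are also used.

\begin{proposition}\label{cyclic}
Let $a\geq1$, and let $L_m$ be the set of divisors $k>1$ of $\gcd(a,m-1)$. Then
\begin{enumerate}
\item[a)] $f(C_a,p)=|L_p|$ and $f(C_a,pr)=\sum_{k\in L_p}\sum_{l\in L_r}\phi(\gcd(k,l))$;
\smallskip
\item[b)] $f(C_a,p^2)=|L_{p^2}|+\sum_{k\in L_p}h(k)+\sum_{k,l\in L_p,\;k<l}\phi(\gcd(k,l))$;
\smallskip
\item[c)] $f(C_q,p^2r)=\frac{q-1}{2}\D{q}{r-1}\bigl((q+1)\D{q}{p-1}+\D{q}{p^2-1}\bigr)$;
\smallskip
\item[d)] $f(C_q,p^3)=\frac16\bigl(q^2+7q+4\D{3}{q-1}\bigr)\D{q}{p-1}+\D{q}{p^2+p+1}(1-\D{q}{p-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma \ref{chars}. The set $L_m$ consists of the orders of the characters in $X_m$, and $\Aut(C_a)$ acts by raising characters to powers prime to $a$.

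a) Characters of the same order form one orbit. There are $\phi(k)\phi(l)$ ordered pairs of characters of orders $k$ and $l$. Each has an orbit of length $\phi(\mathrm{lcm}(k,l))$, so they form $\phi(\gcd(k,l))$ orbits.

b) The cyclic modules are given by $\chi\in X_p$, and the irreducible ones by $\{\chi,\chi^p\}$ with $\chi\in X_{p^2}\setminus X_p$. Together they contribute one orbit for each order in $L_{p^2}$. The remaining modules are given by multisets $\{\chi,\psi\}$ in $X_p$. Those with orders $k<l$ are counted as in a). If both orders equal $k$, then $\psi=\chi^i$, and the orbits correspond to the sets $\{i,i^{-1}\}$.

c) We need $q\mid r-1$, and then $\Aut(C_q)$ acts regularly on $X_r$. So the orbits correspond to the isomorphism classes of admissible modules of order $p^2$. By the list in b), there are $(q-1)+\binom q2$ of these if $q\mid p-1$, and $\frac{q-1}{2}\D{q}{p^2-1}$ otherwise.

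d) Suppose that $q\nmid p-1$. Then $X_p$ is empty, and all cycles of $\chi\mapsto\chi^p$ on the non-trivial characters have the same length, namely the order of $p$ modulo $q$. So a module exists only if this order is $3$, and the sets $\{\chi,\chi^p,\chi^{p^2}\}$ then form one orbit.

Now let $q\mid p-1$. The groups $C_{p^3}$ and $C_{p^2}\times C_p$ give $1$ and $q-1$ orbits. For $C_p^3$ we consider the $\binom{q+1}{3}$ multisets of size three in $X_p$. As $\Aut(C_q)$ is regular on $X_p$, a non-identity automorphism fixes such a multiset only if it has order $3$, and it then fixes $(q-1)/3$ of them. The Cauchy-Frobenius Lemma gives $(q^2+q+4\D{3}{q-1})/6$ orbits.
\end{proof}

One value occurs for all four order types. By b), we have
\begin{equation}\label{gq}
g_q:=f(C_q,p^2)=f(C_{pq},p^2)=\D{q}{p^2-1}+h(q)\D{q}{p-1}=
\begin{cases}2&(q=2)\\ \frac{q+3}{2}\D{q}{p-1}+\D{q}{p+1}&(q>2).\end{cases}
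\end{equation}

\begin{lemma}\label{noncyclic}
If $A$ is abelian of square-free exponent $m$, then $f(A,s)=f(C_m,s)$. Moreover, for primes $s$ and $t$, equal or not,
\[f(C_p^2,st)=f(C_p,st)+\D{p}{s-1}\D{p}{t-1}.\]
\end{lemma}

\begin{proof}
The first claim holds because characters of the same order again form one orbit. For the second, view $\hat A$ as a plane over $\F_p$. All lines are equivalent, and the stabiliser of a line induces all its automorphisms. So the modules whose characters lie in a line give $f(C_p,st)$ orbits. Any other module has two characters forming a basis. Neither is a power of the other, so they lie in $X_s$ and $X_t$. Such bases exist if and only if $p$ divides $s-1$ and $t-1$, and they form one orbit.
\end{proof}

\subsection{Sylow subgroups of order $p^3$}
This subsection is needed only for the order $p^3q$, and it follows the plan of \cite[Section 3.5]{DEP}. The next lemma is a special case of results of Winter \cite{Wi}; we prove it directly.

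\begin{lemma}\label{extra}
Let $P$ be non-abelian of order $p^3$, and let $V=P/P'\cong C_p^2$. The kernel of $\Aut(P)\to\GL(V)$ is a $p$-group. The image is $\GL(V)$ for one of the two groups $P$, and is the stabiliser of a non-zero vector for the other.
\end{lemma}

\begin{proof}
An automorphism in the kernel fixes $P'=Z(P)$ pointwise and multiplies each generator by an element of $P'$, so its order divides $p$. If $P$ is $Q_8$ or has exponent $p$, then all generating pairs satisfy the same defining relations, so the image is $\GL(V)$. If $P=D_8$, then all automorphisms preserve the cyclic subgroup of order $4$, and some automorphism swaps the other two subgroups of order $4$.

In the remaining case $p$ is odd, $P=\langle a,b\mid a^{p^2}=b^p=1,\ [a,b]=a^p\rangle$, and the $p$-th power map is a homomorphism. Let $a'\in a^ib^jP'$ and $b'\in a^kb^lP'$ generate $P$. Then
\[(a')^p=a^{pi},\qquad (b')^p=a^{pk},\qquad [a',b']=a^{p(il-jk)}.\]
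So $a',b'$ satisfy the relations if and only if $k\equiv0$ and $l\equiv1\bmod p$, that is, $b'P'=bP'$.
\end{proof}

\begin{proposition}\label{cube}
The following hold.
\begin{enumerate}
\item[a)] The sum of $f(A,q)$ over the five groups $A$ of order $p^3$ is $(p+5)\D{p}{q-1}+2\D{p^2}{q-1}+\D{p^3}{q-1}$.
\item[b)] There are $g_q+\D{q}{p-1}$ groups of type {\rm II} and order $p^3q$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) We count the orbits of non-trivial characters; an orbit lies in $X_q$ when the order of its members divides $q-1$. The group $C_{p^3}$ has one orbit for each of the orders $p,p^2,p^3$, and $C_p^3$ has one, of order $p$. The group $C_{p^2}\times C_p$ has one of order $p^2$ and two of order $p$, namely the $p$-th powers and the rest. For non-abelian $A$, the non-trivial characters have order $p$ and are the non-zero linear forms on $V$. On these, $\GL(V)$ has one orbit. The stabiliser of $v\neq0$ has $p$ orbits, distinguished by the value at $v$.

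b) The complements to $P$ are conjugate Sylow subgroups. So the groups with a given $P$ correspond to the conjugacy classes of subgroups of order $q$ in $\Aut(P)$. By Lemma \ref{extra} and Sylow's theorem, we may count these classes in the image of $\Aut(P)$ in $\GL(V)$. A vector stabiliser $C_{p-1}\ltimes C_p$ has $\D{q}{p-1}$ classes. The classes in $\GL(V)$ are the $\Aut(C_q)$-orbits of non-trivial $C_q$-modules with underlying group $C_p^2$. Among these modules, the non-admissible ones have characters $\{1,\chi\}$ with $\chi\in X_p$. They give as many orbits as the admissible modules $C_{p^2}$ do, so the total for $\GL(V)$ is $f(C_q,p^2)=g_q$.
\end{proof}

\subsection{Group enumeration}
Let $n$ be one of the orders in Theorem \ref{main}. For $d\mid n$, let $c_d$ be the sum of $f(A,d)$ over the nilpotent groups $A$ of order $n/d$. Theorem \ref{struct} gives
\begin{equation}\label{sum}
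\GN(n)=e+\sum\nolimits_{d\mid n}c_d,
\end{equation}
where $e$ counts the groups of types II--IV. Type II occurs only for $n=p^3q$. Type III contributes one group for $n=24$, and $\D{r}{p^2-1}$ groups for $n=2p^2r$ with $p$ and $r$ odd. Type IV contributes one group for $n=60$.

Note that $c_1$ is the number of nilpotent groups of order $n$. Admissibility implies that $c_n=0$, and that $c_d=0$ whenever $n/d$ is a power of a prime dividing $d$. We omit these terms below. Unless stated otherwise, the other terms are read off from Proposition \ref{cyclic} and Lemma \ref{noncyclic}.

\subsection{The groups of order $p^2q$}\label{pfa}
These groups were classified by H\"older \cite{H93}; another count is in \cite[Proposition 21.17]{BNV}.

\begin{proof}[Proof of Theorem \ref{main}{\rm a)}]
We have $e=0$ and
\[c_1=2,\qquad c_p=\D{q}{p-1},\qquad c_{p^2}=g_q,\qquad c_q=2\D{p}{q-1}+\D{p^2}{q-1}.\]
Both formulas follow from \eqref{gq} and \eqref{sum}.
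\end{proof}

\subsection{The groups of order $p^3q$}
These groups were listed by Western \cite{We}; see \cite{DEP} for corrections.

\begin{proof}[Proof of Theorem \ref{main}{\rm b)}]
We have $c_1=5$, $c_p=2\D{q}{p-1}$, $c_{p^2}=g_q$, and $c_{p^3}=f(C_q,p^3)$. Proposition \ref{cube} gives $c_q$ and the groups of type II. So the number of groups of types I and II is
\[5+3\D{q}{p-1}+2g_q+f(C_q,p^3)+(p+5)\D{p}{q-1}+2\D{p^2}{q-1}+\D{p^3}{q-1}.\]
For $q=2$ this is $5+3+4+3=15$. For odd $q$, the second, third, and fourth terms add up to
\[\bigl(\tfrac{q^2+13q+36}{6}+\tfrac23\D{3}{q-1}\bigr)\D{q}{p-1}+2\D{q}{p+1}+\D{q}{p^2+p+1}(1-\D{q}{p-1}).\]
An odd prime dividing $p+1$ divides neither $p-1$ nor $p^2+p+1$, so this yields the formula for odd $p$ and $q$. For $p=2$ the count becomes $12+2\D{4}{q-1}+\D{8}{q-1}+2\D{q}{3}+\D{q}{7}$. Adding the group of type III when $q=3$ proves the remaining claims.
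\end{proof}

\subsection{The groups of order $p^2q^2$}
Earlier determinations include those of Le Vavasseur \cite{LV} and Laue \cite{La}.

\begin{proof}[Proof of Theorem \ref{main}{\rm c)}]
Here $e=0$. As $p>q$, no prime divisor of $n$ divides $q-1$, so $c_q=c_{pq}=0$. Moreover, $p$ divides $q^2-1$ only if $n=36$. Hence $c_{q^2}=2$ if $n=36$, with one group for each $A$ of order $9$, and $c_{q^2}=0$ otherwise. The other terms are $c_1=4$, $c_p=2\D{q}{p-1}+\D{q^2}{p-1}$, and $c_{p^2}$, which is the sum of
\[f(C_{q^2},p^2)=g_q+\D{q^2}{p^2-1}+\bigl(h(q^2)+q-1\bigr)\D{q^2}{p-1}\quad\text{and}\quad f(C_q^2,p^2)=g_q+\D{q}{p-1}.\]
Therefore
\[\GN(n)=4+3\D{q}{p-1}+2g_q+\D{q^2}{p^2-1}+\tfrac{q^2+q+2}{2}\D{q^2}{p-1}+c_{q^2}.\]
For $q=2$ this is $12+4\D{4}{p-1}+c_{q^2}$. For odd $q$, insert \eqref{gq} and $\D{q^2}{p^2-1}=\D{q^2}{p-1}+\D{q^2}{p+1}$.
\end{proof}

\subsection{The groups of order $p^2qr$}\label{pfd}
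Glenn \cite{Gl} studied these groups; errors in his list are reported in \cite{DEP}.

\begin{proof}[Proof of Theorem \ref{main}{\rm d)}]
Since $q<r$, we have $r\nmid q-1$, and so $c_{p^2q}=0$. Also $c_{pq}=0$, because a non-zero value would require $r\mid p-1$ and $p\mid q-1$. Table \ref{tab} lists the remaining terms. In the row $d=p^2$, the summand $q+r-1=1+(q-1)+(r-1)$ comes from the pairs of orders $(q,r)$, $(q,qr)$, and $(r,qr)$.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
$d$&$A$&$c_d$&value for $q=2$\\
\midrule
$1$&$C_{p^2qr}$, $C_p\times C_{pqr}$&$2$&$2$\\
$p$&$C_{pqr}$&$\D{q}{p-1}+\D{r}{p-1}+\D{qr}{p-1}$&$1+2\D{r}{p-1}$\\
$p^2$&$C_{qr}$&$g_q+g_r+\D{qr}{p^2-1}$&$2+(2r+4)\D{r}{p-1}$\\
&&$\quad+\,(h(qr)+q+r-1)\D{qr}{p-1}$&$\quad+\,2\D{r}{p+1}$\\
\midrule
$q$&$C_{p^2r}$, $C_p\times C_{pr}$&$2\D{p}{q-1}+\D{p^2}{q-1}$&$0$\\
$r$&$C_{p^2q}$, $C_p\times C_{pq}$&$2(\D{p}{r-1}+\D{q}{r-1}+\D{pq}{r-1})+\D{p^2}{r-1}+\D{p^2q}{r-1}$&$2+4\D{p}{r-1}+2\D{p^2}{r-1}$\\
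\midrule
$qr$&$C_{p^2}$, $C_p^2$&$(2p-1)\D{p}{q-1}\D{p}{r-1}+(p^2-p)\D{p^2}{q-1}\D{p^2}{r-1}$&$0$\\
&&$\quad+\,(p-1)(\D{p^2}{q-1}\D{p}{r-1}+\D{p}{q-1}\D{p^2}{r-1})$&\\
\midrule
$pr$&$C_{pq}$&$\D{q}{p-1}\bigl(\D{p}{r-1}+(q-1)(\D{q}{r-1}+\D{pq}{r-1})\bigr)$&$1+2\D{p}{r-1}$\\
$p^2r$&$C_q$&$\frac{q-1}{2}\D{q}{r-1}\bigl((q+1)\D{q}{p-1}+\D{q}{p^2-1}\bigr)$&$2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Groups of type I and order $p^2qr$ with $q<r$.}\label{tab}
\end{table}

If $q>2$, then the four blocks of the table add up to the four lines of the claimed formula, and $e=0$ unless $n=60$. For $n=60$ the blocks give $3+5+4+0=12$, and $\Alt_5$ is the thirteenth group. If $q=2$, then the claimed formula is the sum of the last column and $e=\D{r}{p-1}+\D{r}{p+1}$.
\end{proof}

\section{Construction and identification}\label{secconst}

\noindent The proof also produces the groups. To construct those of type I, choose $A$ and a representative of each orbit of characters, and form $A\ltimes N$ with $N$ as in Lemma \ref{chars}. To identify a group $G$ of type I, compute its nilpotent residual $N$ and the characters through which $G/N$ acts on it. For polycyclic presentations and implemented algorithms, which we do not rederive here, we refer to \cite{DEP}.

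\begin{example}
All groups of order $36$ have type I, and four of them are abelian. For $N=C_3$, each of $A=C_{12}$ and $A=C_2\times C_6$ acts through a character of order $2$. For $N=C_2^2$, each of $A=C_9$ and $A=C_3^2$ acts through $\{\omega,\omega^2\}$ with $\omega$ of order $3$. For $|N|=9$, each of $A=C_4$ and $A=C_2^2$ acts on $C_9$ through a character $\chi$ of order $2$, and on $C_3^2$ through $\{\chi,\chi\}$. Finally, $C_4$ acts on $C_3^2$ through $\{\psi,\psi^3\}$ with $\psi$ of order $4$, and $C_2^2$ acts on $C_3^2$ through two distinct non-trivial characters. This gives $4+2+2+4+2=14$ groups.
\end{example}

\end{document}
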